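\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short solution of the Monge problem for rank-two sub-Riemannian structures in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badreddine proved that the Monge problem for the squared sub-Riemannian distance has a unique solution on complete analytic four-manifolds with a rank-two distribution whose first brackets span a hyperplane at every point. We give a short proof of this theorem. One elementary lemma on continuous functions replaces the differentiability theory of the potential and its separate treatment of static points, regular geodesics and singular geodesics. The proof does not use analyticity, so the theorem holds for smooth structures.
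\end{abstract}

\section*{Introduction}

Let $M$ be a smooth connected manifold without boundary, let $\mu,\nu$ be compactly supported probability measures on $M$, and let $c$ be a continuous function on $M\times M$. The Monge problem asks for a Borel map $T:M\to M$ which minimizes
$$
\int_M c(x,T(x))\,\dd\mu(x)
$$
under the constraint $T_\sharp\mu=\nu$. In the relaxation due to Kantorovich, one minimizes instead the integral of $c$ over all plans, that is, probability measures on $M\times M$ with marginals $\mu$ and $\nu$. We shall use the duality theorem in the following form \cite[Theorems 4.1 and 5.10]{Vil09}. Optimal plans exist, and there is a continuous function $\psi$ on $\supp\nu$ such that, setting
\begin{equation}\label{potential}
\varphi(x):=\max_{y\in\supp\nu}\bigl\{\psi(y)-c(x,y)\bigr\},\qquad x\in M,
\end{equation}
every optimal plan is concentrated on the compact set
$$
\Gamma:=\bigl\{(x,y)\in\supp\mu\times\supp\nu \ \big|\ \psi(y)-\varphi(x)=c(x,y)\bigr\}.
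$$
The potential $\varphi$ is continuous on $M$. To solve the Monge problem it suffices to show that $\Gamma$ is a graph over a set of full $\mu$-measure.

Our cost comes from a sub-Riemannian structure $(\Delta,g)$. Here $\Delta$ is a smooth subbundle of $TM$ whose local sections and their iterated Lie brackets span every tangent space, and $g$ is a smooth metric on $\Delta$. An absolutely continuous path is horizontal if it is almost everywhere tangent to $\Delta$. The distance $d(x,y)$ is the infimum of the lengths of horizontal paths from $x$ to $y$. A minimizing geodesic is a horizontal path $\gamma:[0,1]\to M$ with constant speed $d(\gamma(0),\gamma(1))$. The function $d$ is finite and continuous, and if $(M,d)$ is complete then any two points are joined by a minimizing geodesic (see \cite{Rif14}).

For $c=d^2$, the theorems of Brenier \cite{Br91} and McCann \cite{Mc01} were extended to the Heisenberg group by Ambrosio and Rigot \cite{AR04}, and to large classes of sub-Riemannian manifolds by Agrachev and Lee \cite{AL09} and by Figalli and Rifford \cite{FR10}. These works rest on regularity properties of $d$ which may fail in the presence of singular minimizing geodesics, the critical points of the end-point map. Badreddine \cite{Bad19} settled a case in which such geodesics typically pass through almost every point; it includes the Engel group. The general problem is still open, see the account in \cite{HZ26}.

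We prove the following statement. When $M$ and $(\Delta,g)$ are real analytic, it is \cite[Theorem 1]{Bad19}.

\begin{thm}\label{main}
Let $(\Delta,g)$ be a complete smooth sub-Riemannian structure of rank $2$ on a manifold $M$ of dimension $4$, and assume that
\begin{equation}\label{growth}
\dim\bigl(\Delta(x)+[\Delta,\Delta](x)\bigr)=3\qquad\text{for all }x\in M.
\end{equation}
Let $\mu,\nu$ be compactly supported probability measures on $M$, with $\mu$ absolutely continuous with respect to the Lebesgue measure. Then there is an optimal transport map from $\mu$ to $\nu$ for the cost $d^2$, and it is unique up to a $\mu$-negligible set.
\end{thm}

The proof in \cite{Bad19} treats four situations. Points that stay at rest are handled by the Pansu--Rademacher theorem. Regular geodesics are handled by semiconvex extensions of $\varphi$ and Rademacher's theorem, and singular ones by a measure contraction argument. Points from which both kinds of geodesics start require Alexandrov's theorem, a second contraction estimate and the analyticity of geodesics.

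We compare geodesics in all these situations by means of a single fact, Lemma~\ref{corner}: along a smooth deformation of the identity, a continuous function has almost no corners. The main new step is Proposition~\ref{mixed}. At almost every point, it shows that a singular geodesic used by the transport solves the Hamiltonian system with any subgradient of $\varphi$ as initial covector. Such a geodesic therefore cannot differ from a regular one. The only regularity of $\varphi$ that we need is its continuity.

The remaining ingredients are not new, although we include their proofs. The subgradient attached to a regular geodesic is obtained as in \cite{AL09,FR10,Bad19}. The description of singular curves by a line field is due to Liu and Sussmann \cite{LS95,Sus96}. Lemma~\ref{avoid} and the divergence bound behind it come from \cite{Bad19}, which follows Belotto da Silva and Rifford \cite{BR18}; see \cite{BPR23} for the smooth setting. We obtain this bound from an identity between differential forms instead of a computation in coordinates. Finally, Lemma~\ref{corner} is proved by the overlap argument of Steinhaus \cite{St20}. Arguments of this type were used in optimal transport by Champion and De Pascale \cite{CD11} and by Cavalletti and Huesmann \cite{CH15}, and the latter work is also the model for \cite{Bad19}.

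Section~\ref{strategy} reduces the theorem to three propositions and proves Lemma~\ref{corner}. Sections~\ref{secreg} and~\ref{secsing} deal with regular and singular geodesics respectively. Section~\ref{secend} compares the two kinds and concludes. The standard first variation formulas are checked in Appendix~\ref{app}.

\section{Strategy of proof}\label{strategy}

Throughout, $M$ has dimension $4$ and $(\Delta,g)$ is a smooth structure of rank $2$ satisfying (\ref{growth}). We take $c=\frac12d^2$, which has the same optimal maps as $d^2$. The words ``negligible'' and ``almost every'' refer to the Lebesgue measure in charts, and $e^{tV}$ denotes the local flow of a vector field $V$.

\begin{defi}
Let $\varphi:M\to\R$ be continuous. A \emph{ray from $x$} is a minimizing geodesic, possibly constant, from $x$ to a point $y$ such that
\begin{equation}\label{ray}
\varphi(z)\geq\varphi(x)+\tfrac12 d^2(x,y)-\tfrac12 d^2(z,y)\qquad\text{for all }z\in M.
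\end{equation}
\end{defi}

If $\varphi$ is the potential (\ref{potential}), every pair $(x,y)\in\Gamma$ satisfies (\ref{ray}). Theorem~\ref{main} will thus follow from the next result, in which completeness plays no role.

\begin{thm}\label{rays}
For every continuous $\varphi:M\to\R$ and almost every $x\in M$, there is at most one ray from $x$.
\end{thm}

In proving Theorem~\ref{rays} we may assume that $M$ is simply connected. Indeed, lift $\Delta$, $g$ and $\varphi$ to the universal cover. The covering map preserves lengths, so it does not increase distances, and minimizing geodesics lift to minimizing geodesics. Hence distinct rays from $x$ lift to distinct rays from any point above $x$. Moreover, the covering map sends negligible sets to negligible sets. We make this assumption, fix $\varphi$, and fix a volume form $\omega$ on $M$, with associated measure $\vol$.

\begin{defi}
A \emph{deformation} of an open set $U\subset M$ is a family $(\Psi_s)$ such that $(s,x)\mapsto(s,\Psi_s(x))$ is a diffeomorphism between two open neighborhoods of $\{0\}\times U$ in $\R\times M$, and $\Psi_0$ is the identity on $U$. A number $a$ is a \emph{slope} at $x\in U$ along $(\Psi_s)$ if
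$$
\varphi(\Psi_s(x))\geq\varphi(x)+as+o(s)\qquad\text{as }s\to0,
$$
where $s$ takes both signs. A \emph{subgradient} at $x$ is a covector $\dd_xh$, where $h$ is a $C^1$ function such that $h\leq\varphi$ near $x$ and $h(x)=\varphi(x)$.
\end{defi}

If $p$ is a subgradient at $x$, then $p\cdot\partial_s\Psi_s(x)|_{s=0}$ is a slope at $x$ along $(\Psi_s)$.

\begin{lem}\label{corner}
Let $(\Psi_s)$ be a deformation of $U$. At almost every $x\in U$, any slope $a$ along $(\Psi_s)$ and any slope $b$ along $(\Psi_s^{-1})$ satisfy $a+b=0$. In particular, at almost every $x\in U$:
\begin{enumerate}[(i)]
\item if $(\Psi_s)$ is a local flow, there is at most one slope along it;
\item if $a$ is a slope along $(\Psi_s)$ and $p$ is a subgradient, then $a=p\cdot\partial_s\Psi_s(x)|_{s=0}$.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{corner}}]
Replacing $s$ by $-s$ changes the signs of $a$ and $b$, so it is enough to exclude $a+b>0$. It is also enough to consider points of a compact set $Q\subset U$. Take rational numbers $q,q',\delta$ with $q+q'>0$, and with $\delta>0$ so small that $\Psi_s$ and $\Psi_s^{-1}$ are defined on $Q$ for $0\le s\le\delta$. Let $A$ be the compact set of those $x\in Q$ for which
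$$
\varphi(\Psi_s(x))\geq\varphi(x)+qs\quad\text{and}\quad\varphi(\Psi_s^{-1}(x))\geq\varphi(x)+q's\qquad\text{for all }s\in[0,\delta].
$$
A point with slopes such that $a+b>0$ lies in one of these countably many sets: choose $q<a$, $q'<b$ and $\delta$ small. So we have to show that $\vol(A)=0$.

Let $0<s\leq\delta$. If $x$ and $\Psi_s(x)$ both belonged to $A$, the first inequality at $x$ and the second at $\Psi_s(x)$ would add up to $0\geq(q+q')s$. Hence $A$ and $\Psi_s(A)$ are disjoint. An open set $O\supset A$ contains both of them for small $s$, and $\vol(\Psi_s(A))\to\vol(A)$ as $s\to0$. Therefore $2\vol(A)\leq\vol(O)$. Taking the infimum over $O$ gives $\vol(A)=0$.

For (i), if $a'$ is a second slope, then $b=-a'$ is a slope along $\Psi_s^{-1}=\Psi_{-s}$. For (ii), take $b=p\cdot\partial_s\Psi_s^{-1}(x)|_{s=0}=-p\cdot\partial_s\Psi_s(x)|_{s=0}$.
\end{proof}

We now recall the first variation of a minimizing geodesic $\gamma$ from $x$ to $y$. Either $\gamma$ is constant or it is injective. Its image is thus a point or an arc, and $\Delta$ has an orthonormal frame $(X^1,X^2)$ on a neighborhood of this image. Write $\dot\gamma=u_1X^1(\gamma)+u_2X^2(\gamma)$. For a control $w$ close to $u$ in $L^2([0,1],\R^2)$, let $E(w)$ be the \emph{initial} point of the path with control $w$ that ends at $y$. Then $E(u)=x$, $d(x,y)=\|u\|$ and $d(E(w),y)\leq\|w\|$. So if $\gamma$ is a ray,
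\begin{equation}\label{compare}
\varphi(E(w))\geq\varphi(x)+\tfrac12\|u\|^2-\tfrac12\|w\|^2.
\end{equation}
For $p\in T_x^*M$, let $p(t)\in T^*_{\gamma(t)}M$ be the solution of the linear adjoint equation, written in charts as
\begin{equation}\label{adjoint}
\dot p(t)=-\sum_{i=1}^2u_i(t)\,p(t)\cdot D_{\gamma(t)}X^i,\qquad p(0)=p.
\end{equation}
For a vector field $V$, we abbreviate $p(t)\cdot V(\gamma(t))$ to $p(t)\cdot V$. We say that $p$ \emph{generates} $\gamma$ if $u_i(t)=p(t)\cdot X^i$ for $i=1,2$ and almost every $t$. The following facts are standard; see Appendix~\ref{app}.

\begin{lem}\label{variation}
The map $E$ is $C^1$ near $u$, and for every $p\in T^*_xM$:
\begin{enumerate}[(a)]
\item $p\cdot D_uE(v)=-\int_0^1\sum_i v_i(t)\,p(t)\cdot X^i\,\dd t$ for every $v\in L^2([0,1],\R^2)$;
\item $\frac{\dd}{\dd t}\bigl(p(t)\cdot V\bigr)=\sum_i u_i(t)\,p(t)\cdot[X^i,V]$ almost everywhere, for every smooth $V$;
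\item $p$ generates at most one minimizing geodesic from $x$, whatever the frames used.
\end{enumerate}
\end{lem}

As usual, $\gamma$ is called \emph{regular} if $D_uE$ is surjective and \emph{singular} otherwise. Constant geodesics are singular. Theorem~\ref{rays} is the combination of the next three propositions.

\begin{pro}\label{regular}
Every regular ray from $x$ is generated by a subgradient at $x$. For almost every $x$, there is at most one regular ray from $x$.
\end{pro}

\begin{pro}\label{singular}
There are an open set $\cH\subset M$ of full measure and an orthonormal frame $(X,Y)$ of $\Delta$ on $\cH$ with the following property. For almost every $x\in\cH$, there is at most one singular ray from $x$. If it exists, it stays in $\cH$ and has the form $t\mapsto e^{t\ell X}(x)$, where $\ell$ is a slope at $x$ along $(e^{sX})$.
\end{pro}

\begin{pro}\label{mixed}
For almost every $x$, a singular ray from $x$ is generated by every subgradient at $x$.
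\end{pro}

\section{Proof of Proposition \ref{regular}}\label{secreg}

Let $\gamma$ be a regular ray from $x$. Its control $u$ minimizes $\frac12\|w\|^2$ on $E^{-1}(x)$, and $E$ is a submersion at $u$. By the Lagrange multiplier rule, there is $p\in T^*_xM$ such that
$$
\langle u,v\rangle+p\cdot D_uE(v)=0\qquad\text{for all }v\in L^2([0,1],\R^2).
$$
By Lemma~\ref{variation}(a), this says that $p$ generates $\gamma$.

Let $\sigma$ be a $C^1$ right inverse of $E$ near $x$, with $\sigma(x)=u$. By (\ref{compare}), the function
$$
h(z):=\varphi(x)+\tfrac12\|u\|^2-\tfrac12\|\sigma(z)\|^2
$$
lies below $\varphi$ near $x$, and $h(x)=\varphi(x)$. Its differential is
$$
\dd_xh=-\langle u,D_x\sigma(\cdot)\rangle=p\circ D_uE\circ D_x\sigma=p.
$$
So $p$ is a subgradient at $x$.

In a chart, the coordinates of a subgradient are slopes along the four coordinate flows. By Lemma~\ref{corner}(i), almost every point has at most one subgradient. By Lemma~\ref{variation}(c), at most one regular ray starts from such a point. \qed

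\section{Proof of Proposition \ref{singular}}\label{secsing}

Since $M$ is simply connected, all vector bundles over it are orientable. By (\ref{growth}), there is therefore a nowhere vanishing $1$-form $\alpha$ with $\ker\alpha=\Delta+[\Delta,\Delta]$. Define a smooth vector field $Z$ and two sets by
$$
i_Z\omega=\alpha\wedge\dd\alpha,\qquad\Sigma:=\{Z=0\},\qquad\cH:=M\setminus\Sigma.
$$
Let $\Omega$ be the restriction of $\dd\alpha$ to the $3$-plane field $\ker\alpha$. It vanishes exactly on $\Sigma$. On $\cH$ its kernel is a line, and this line is $\R Z$, since a vector $\xi\in\ker\Omega$ satisfies $i_\xi(\alpha\wedge\dd\alpha)=-\alpha\wedge i_\xi\dd\alpha=0$. Cartan's formula
\begin{equation}\label{cartan}
\alpha([V,W])=V(\alpha(W))-W(\alpha(V))-\dd\alpha(V,W)
\end{equation}
shows that $\Omega$ vanishes on $\Delta\times\Delta$. It follows that $Z$ is horizontal: otherwise, at some point of $\cH$, we would have $\ker\alpha=\Delta\oplus\R Z$ and hence $\Omega=0$. On $\cH$ we set $X:=Z/|Z|$. Using an orientation of $\Delta$, we complete $X$ to an orthonormal frame $(X,Y)$.

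\begin{lem}\label{null}
The set $\Sigma$ is negligible.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{null}}]
We work in the domain of a frame of $\Delta$. The differential of a smooth function $f$ vanishes almost everywhere on $\{f=0\}$, because $\{f=0,\ \dd f\neq0\}$ is a hypersurface. So, by (\ref{cartan}) and the vanishing of $\Omega$ on $\Sigma$, if $\alpha(V)$ and $\alpha(W)$ vanish almost everywhere on $\Sigma$, then so does $\alpha([V,W])$. By induction, at almost every point of $\Sigma$ all the iterated brackets of the frame lie in $\ker\alpha$. There is no such point, since these brackets span the tangent space.
\end{proof}

\begin{lem}\label{orbit}
Let $\gamma$ be a singular minimizing geodesic starting at $x\in\cH$. There is $\ell\in\R$, with $|\ell|$ the length of $\gamma$, such that $\gamma(t)=e^{t\ell X}(x)$ as long as $\gamma$ has not met $\Sigma$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{orbit}}]
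We may assume that the length $L$ of $\gamma$ is positive, so that $u(t)\neq0$ almost everywhere. Put $X^3:=[X^1,X^2]$. By Lemma~\ref{variation}(a), some $p\neq0$ satisfies $p(t)\cdot X^1=p(t)\cdot X^2=0$ for all $t$. Differentiating by Lemma~\ref{variation}(b), we get $u_2(t)\,p(t)\cdot X^3=u_1(t)\,p(t)\cdot X^3=0$ almost everywhere. Hence $p(t)\cdot X^3\equiv0$, and $p(t)$ is a nonzero multiple of $\alpha$. Now Lemma~\ref{variation}(b) and (\ref{cartan}) give, for almost every $t$,
$$
0=\sum_{i=1}^2u_i\,\alpha([X^i,X^j])=-\dd\alpha(\dot\gamma,X^j),\qquad j=1,2,3.
$$
Thus $\dot\gamma\in\ker\Omega$. Until $\gamma$ meets $\Sigma$, we therefore have $\gamma(t)=e^{\tau(t)X}(x)$ for a Lipschitz function $\tau$ with $\tau(0)=0$ and $|\dot\tau|=L$ almost everywhere. As $\gamma$ is injective, so is $\tau$. Hence $\tau$ is monotone and $\tau(t)=\pm Lt$.
\end{proof}

\begin{lem}\label{avoid}
For almost every $x\in\cH$, no singular minimizing geodesic starting at $x$ meets $\Sigma$.
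\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{avoid}}]
We first compute the divergence of $Z$. Choose a vector field $R$ with $\alpha(R)=1$, and set $\beta:=-2\,i_R\dd\alpha$. The $5$-form $\alpha\wedge\dd\alpha\wedge\dd\alpha$ is zero, and contracting it with $R$ gives $\dd\alpha\wedge\dd\alpha=\beta\wedge\alpha\wedge\dd\alpha$. Hence
\begin{equation}\label{div}
(\dive Z)\,\omega=\dd(i_Z\omega)=\dd\alpha\wedge\dd\alpha=\beta\wedge i_Z\omega=\beta(Z)\,\omega.
\end{equation}

Suppose that a singular minimizing geodesic from $x\in\cH$ meets $\Sigma$. By Lemma~\ref{orbit}, until then it follows the forward orbit of $x$ under $Z$ or $-Z$. It covers this whole orbit, since a smooth flow cannot reach a zero of its vector field in finite time. The two signs are treated alike, so consider $Z$. Fix a compact set $K$ and an integer $k$. Let $B$ be the set of points of $\cH$ whose forward orbit is defined for all times, stays in $K$ and has length at most $k$. This set is closed in $\cH$, and it suffices to show that $\vol(B)=0$.

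Choose $C$ such that $|\beta(Z)|\leq C|Z|$ on $K$. By (\ref{div}), the Jacobian of $e^{nZ}$ at $x\in B$ is
$$
\exp\int_0^n\beta(Z)\bigl(e^{tZ}(x)\bigr)\,\dd t\ \geq\ e^{-Ck}.
$$
Let $K_\varepsilon:=K\cap\{0<|Z|<\varepsilon\}$. The orbit of $x\in B$ has finite length and stays in $K$, so it converges to a zero of $Z$. Thus $e^{nZ}(x)\in K_\varepsilon$ for all large $n$. By Fatou's lemma and the bound on the Jacobian,
$$
\vol(B)\leq\liminf_{n\to\infty}\vol\bigl\{x\in B\ \big|\ e^{nZ}(x)\in K_\varepsilon\bigr\}\leq e^{Ck}\vol(K_\varepsilon).
$$
As $\varepsilon\to0$, the sets $K_\varepsilon$ decrease to the empty set. Hence $\vol(B)=0$.
\end{proof}

By the three lemmas, $\cH$ has full measure, and for almost every $x\in\cH$ each singular ray from $x$ stays in $\cH$ and has the form $t\mapsto e^{t\ell X}(x)$. The case $\ell=0$ is allowed. The end-point $y$ of such a ray satisfies $d(x,y)=|\ell|$, and $d(e^{sX}(x),y)\leq|\ell-s|$ for small $s$. So (\ref{ray}) gives
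$$
\varphi(e^{sX}(x))\geq\varphi(x)+\tfrac12\ell^2-\tfrac12(\ell-s)^2=\varphi(x)+\ell s-\tfrac12s^2.
$$
Thus $\ell$ is a slope at $x$ along $(e^{sX})$. By Lemma~\ref{corner}(i), for almost every $x$ at most one value of $\ell$ can occur. This proves Proposition~\ref{singular}. \qed

\section{End of the proof of Theorem \ref{main}}\label{secend}

It remains to compare singular rays with regular ones. All singular rays follow the same vector field, so they can be varied by a countable list of deformations that does not depend on the ray.

\begin{proof}[\textbf{Proof of Proposition \ref{mixed}}]
All flows are taken in $\cH$. For $r\in\Q$, the maps
$$
\Psi^r_s:=e^{-r(X+sY)}\circ e^{rX}
$$
form a deformation of the domain of $e^{rX}$. Remove from $\cH$ the exceptional set of Proposition~\ref{singular}, and the exceptional sets of Lemma~\ref{corner} for $(e^{sX})$, $(e^{sY})$ and all the $(\Psi^r_s)$. Let $x$ be one of the remaining points, $p$ a subgradient at $x$, and $\gamma(t)=e^{t\ell X}(x)$ a singular ray. In the frame $(X,Y)$ its control is $u=(\ell,0)$. We must show that
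$$
p(t)\cdot X=\ell\quad\text{and}\quad p(t)\cdot Y=0\qquad\text{for all }t\in[0,1].
$$

Since $\ell$ is a slope along $(e^{sX})$, Lemma~\ref{corner}(ii) gives $p\cdot X(x)=\ell$. By Lemma~\ref{variation}(b), $p(t)\cdot X$ is constant. This proves the first equality.

If $\ell=0$, then $p(t)\equiv p$, and (\ref{ray}) gives $\varphi(e^{sY}(x))\geq\varphi(x)-\frac12s^2$. So $0$ is a slope along $(e^{sY})$, and $p\cdot Y(x)=0$ by Lemma~\ref{corner}(ii).

If $\ell\neq0$, take $\theta\in(0,1)$ such that $r:=\theta\ell$ is rational, and set $v:=(0,\ell\,\mathbf 1_{[0,\theta]})$. The path with control $u+sv$ follows $\ell(X+sY)$ during the time $\theta$, and then follows $\ell X$. If it ends at $\gamma(1)$, it passes through $\gamma(\theta)=e^{rX}(x)$ at time $\theta$. Hence $E(u+sv)=\Psi^r_s(x)$ for small $s$. As $v$ is orthogonal to $u$, inequality (\ref{compare}) reads
$$
\varphi(\Psi^r_s(x))\geq\varphi(x)-\tfrac12s^2\|v\|^2.
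$$
So $0$ is a slope at $x$ along $(\Psi^r_s)$. By Lemmas~\ref{corner}(ii) and~\ref{variation}(a),
$$
0=p\cdot\partial_s\Psi^r_s(x)|_{s=0}=p\cdot D_uE(v)=-\ell\int_0^\theta p(t)\cdot Y\,\dd t.
$$
This holds for a dense set of $\theta\in(0,1)$, and the integrand is continuous. Hence $p(t)\cdot Y\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rays}}]
By Propositions~\ref{regular} and~\ref{singular}, at most one regular ray and at most one singular ray start from almost every $x$. Suppose that both exist. The regular one is generated by a subgradient $p$ at $x$. Outside a negligible set of points $x$, Proposition~\ref{mixed} shows that $p$ also generates the singular one. The two rays then coincide by Lemma~\ref{variation}(c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We return to the original manifold $M$ and take for $\varphi$ the potential (\ref{potential}). For every $x\in\supp\mu$ there is a point $y$ with $(x,y)\in\Gamma$, since the maximum in (\ref{potential}) is attained. By completeness, any such $y$ is the end-point of a minimizing geodesic from $x$, and this geodesic is a ray. Since $\mu$ is absolutely continuous, Theorem~\ref{rays} provides a Borel set $S\subset\supp\mu$ with $\mu(S)=1$ on which $y=:T(x)$ is unique. As $\Gamma$ is compact, $T$ is continuous on $S$. Extended by a constant, it is a Borel map on $M$.

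Every optimal plan is concentrated on $\Gamma\cap(S\times M)$, which is the graph of $T|_S$. It is therefore equal to $(\mathrm{Id},T)_\sharp\mu$. Since an optimal plan exists, $T_\sharp\mu=\nu$ and the cost of $T$ is the minimum of the Kantorovich problem. So $T$ is an optimal map. Any other optimal map $T'$ has the same cost, hence induces an optimal plan. Thus $(\mathrm{Id},T')_\sharp\mu=(\mathrm{Id},T)_\sharp\mu$, and $T'=T$ $\mu$-almost everywhere.
\end{proof}

\appendix

\section{Proof of Lemma \ref{variation}}\label{app}

Up to the reversal $w\mapsto-w(1-\cdot)$, the map $E$ is the usual end-point map from $y$. It is therefore $C^1$ near $u$, and its differential is obtained by linearizing the control system \cite[Chapter 1]{Rif14}. That is, $D_uE(v)=\xi(0)$, where $\xi(1)=0$ and, in charts,
$$
\dot\xi=\sum_iu_i\,D_\gamma X^i\,\xi+\sum_iv_i\,X^i(\gamma).
$$
Together with (\ref{adjoint}), this gives $\frac{\dd}{\dd t}\bigl(p(t)\cdot\xi(t)\bigr)=\sum_iv_i(t)\,p(t)\cdot X^i$. Integrating over $[0,1]$ proves (a). In the same way,
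$$
\frac{\dd}{\dd t}\bigl(p(t)\cdot V\bigr)=\sum_iu_i(t)\,p(t)\cdot\bigl(DV\,X^i-DX^i\,V\bigr),
$$
which is (b).

Finally, the function $H(x,p):=\frac12\sum_i(p\cdot X^i(x))^2$ is half the squared norm of the restriction of $p$ to $\Delta(x)$. It is thus a smooth function on $T^*M$ that does not depend on the frame. If $p$ generates $\gamma$, the equation $\dot\gamma=\sum_iu_iX^i(\gamma)$ and (\ref{adjoint}) become $\dot\gamma=\partial_pH$ and $\dot p=-\partial_xH$. This system has only one solution starting at $(x,p)$, which proves (c). \qed

\end{document}
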